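\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,slashed}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\coinf}{C_0^\infty}
\newcommand{\cinfb}{C_{\mathrm{b}}^\infty}
\newcommand{\out}{\mathrm{out}}
\newcommand{\oi}{\mathrm{out/in}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Vol}{\mathrm{Vol}}
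\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}

\title[The in and out states for Dirac fields]{A short proof of the Hadamard property of the \emph{in} and \emph{out} states for Dirac fields on asymptotically static spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'erard and Stoskopf proved that a massive Dirac field on an asymptotically static spacetime of bounded geometry has \emph{in} and \emph{out} vacuum states, and that these are pure Hadamard states. We give a short proof of their theorem. The global pseudodifferential calculus and the recursive construction of adiabatic projections are replaced by a single explicit operator, the truncated Hilbert transform in time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{\emph{In/out} vacuum states}
A free quantum field on a static spacetime has a preferred state, the vacuum. If the metric becomes static only as $t\to\mp\infty$, one can try to carry the two asymptotic vacua to finite times with the classical evolution. The resulting states are the \emph{in} and \emph{out} states. To be of use in renormalization they should satisfy the \emph{Hadamard condition}, which restricts the wavefront set of their two-point functions \cite{R,Ho}. This condition is preserved by the evolution over a finite time. The difficulty is to keep it over an infinite time.

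For long-range perturbations of static metrics this was done by G\'erard and Wrochna \cite{GW} for massive Klein--Gordon fields, and by G\'erard and Stoskopf \cite{GS} for massive Dirac fields. Both papers rely on a time-dependent pseudodifferential calculus on manifolds of bounded geometry. In the Klein--Gordon case, see also \cite{DS} for an operator theoretic construction of the states, and \cite{Mo} for their Hadamard property on asymptotically flat spacetimes. For the theorem of \cite{GS} we know of no proof besides the original one. The purpose of this paper is to give a simpler one.

\subsection{Results}
\subsubsection{Asymptotically static spacetimes}
Let $M=\rr_t\times\Sigma_\rx$ have even dimension $1+d$, and let
\begin{equation}\label{metric}
g=-c^2dt^2+h_{ij}(d\rx^i+b^idt)(d\rx^j+b^jdt).
\end{equation}
We suppose that $g$ tends at a rate $|t|^{-\mu}$, $\mu>0$, to static metrics
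\[
g_\oi=-c_\oi^2(\rx)dt^2+h_\oi(\rx)d\rx^2
\]
as $t\to\pm\infty$, uniformly in the sense of bounded geometry.

\subsubsection{Dirac operators}
Let $D=\slashed D+m$, where the real function $m$ tends in the same way to $m_\oi(\rx)$. The two limiting Dirac equations can be written as $\p_t\psi=\ii H_\oi\psi$ with $H_\oi$ selfadjoint. We suppose that they are \emph{massive}, i.e.\ that $0\notin\sigma(H_\oi)$. Their vacua are given by the projections $\one_{\rr^\pm}(H_\oi)$. The precise hypotheses (H1)--(H4) are listed in Sect.~\ref{sec-geom}.

\subsubsection{Existence and Hadamard property of the in/out states}
Let $U(t,s)$ be the Cauchy evolution of $D$, and $\cN^\pm$ the two halves of the light cone in $T^*M$. The following is \cite[Thm.~1.1]{GS}.

\begin{theorem}\label{main}
Assume {\rm (H1)--(H4)}. Then:
\begin{enumerate}
\item The limits
\begin{equation}\label{limits}
\begin{aligned}
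P^\pm_{\out}&=\lim_{t\to+\infty}U(0,t)\one_{\rr^\pm}(H_{\out})U(t,0),\\
P^\pm_{\rm in}&=\lim_{t\to-\infty}U(0,t)\one_{\rr^\pm}(H_{\rm in})U(t,0)
\end{aligned}
\end{equation}
exist in operator norm and define pure quasi-free states $\omega_\oi$.
\item The states $\omega_\oi$ are Hadamard: their spacetime covariances satisfy
\[
\WF(\Lambda^\pm_\oi)'\subset\cN^\pm\times\cN^\pm.
\]
\end{enumerate}
\end{theorem}

Our hypotheses are slightly weaker than those of \cite{GS}, since the shift $b$ need only decay like $|t|^{-\mu}$ instead of $|t|^{-1-\mu}$.

\subsection{Outline of the proof}
For large $t$ the Dirac equation has the form $\p_t\psi=\ii\sH(t)\psi$, where $\sH(t)$ is elliptic and invertible, and $\sH(t)-\sH_\infty=O(t^{-\mu})$. In \cite{GS} one constructs, order by order in the pseudodifferential calculus, projections on $\Sigma$ which the evolution preserves up to smoothing errors. Their Hadamard property is then obtained from \cite{GS2}.

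We separate the frequencies in the time variable instead. Let
\[
J\psi(t)=\frac{\ii}{\pi}\,{\rm p.v.}\!\int\frac{\rho(t-s)}{t-s}\,\psi(s)\,ds,
\]
where $\rho$ is a cutoff near $0$. Up to a smoothing error, $J$ is the sign of $\ii^{-1}\p_t$. For a solution $\psi$ one has
\[
(\p_t-\ii\sH(t))J\psi(t)=\frac1\pi\int\rho(t-s)\,\frac{\sH(t)-\sH(s)}{t-s}\,\psi(s)\,ds .
\]
The kernel on the right is smooth and $O(t^{-1-\mu})$. Since $\psi=-\ii\sH^{-1}\p_s\psi$, each integration by parts in $s$ gains one space derivative. The right hand side is therefore integrable in time with values in every Sobolev space.

At $t=+\infty$, $J$ acts on solutions as $\sgn\sH_\infty$, again up to a smoothing error. Hence $J\psi=\pm\psi$ modulo a term which is smooth in space, whenever the Cauchy datum of $\psi$ lies in $\Ran P^\pm_\out$. This is the Hadamard property. The existence of the limits is proved separately, by applying Cook's method to the Hamiltonian itself and then taking its sign.

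Besides the basic theory of the Dirac equation, we quote elliptic regularity in bounded geometry, the Heinz inequality, and the two classical microlocal facts in Subsect.~\ref{sec-had}. No result of \cite{GS,GS2,GW} is used. We also need neither the removal of the shift nor a conformal change of metric. On the other hand, the method of \cite{GS} shows as a by-product that $P^\pm_\oi$ are pseudodifferential operators, and ours does not address this.

Several ingredients have precedents. On stationary spacetimes, Sahlmann and Verch \cite{SV} derived the Hadamard condition from the Fourier transform in time. Testing it on one-particle vectors, as in Prop.~\ref{criterion}, is an idea of Strohmaier, Verch and Wollenberg \cite{SVW}. The argument closest to ours is that of Contini and Strohmaier \cite{CS}, who split a solution by a microlocal partition of unity in spacetime in order to propagate the positive frequency condition over finite times. What we add is that a splitting by a convolution in $t$ has an error which is integrable up to $t=\infty$, and that its limit there is the asymptotic vacuum. Lemma~\ref{sign} is a form of the known continuity of the Riesz map, see \cite{L}. Lemma~\ref{energy} is the usual energy estimate, a variant of which appears in \cite{GS}.

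\subsection{Plan of the paper}
Sect.~\ref{sec-quant} fixes the conventions for Dirac fields and gives a criterion for the Hadamard condition. In Sect.~\ref{sec-geom} we state the hypotheses and put the equation in Hamiltonian form. Sect.~\ref{sec-sign} contains two lemmas on the sign function. Thm.~\ref{main} is proved in Sect.~\ref{sec-proof}.

\subsection{Notation}
The signature is $(-,+,\dots,+)$. We write $\Sigma_t=\{t\}\times\Sigma$ and $h_t=h(t,\cdot)$. Covectors on $M$ are written $\xi=\tau dt+\eta\cdot d\rx$, and $o$ is the zero section. Scalar products are antilinear in the first argument. Constants $C$ may change from line to line, but never depend on time variables or on Cauchy data.

\section{Quantization of Dirac equations}\label{sec-quant}
In this section $M=\rr\times\Sigma$ is a spacetime with a spin structure, and each $\Sigma_t$ is a spacelike Cauchy surface, with future unit normal $e_0$. The material before Prop.~\ref{criterion} is standard, see \cite{Di,Mu,DG,G}.

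\subsection{Dirac equations}
Let $S(M)$ be the spinor bundle, $\nabla^S$ the spin connection, and $\gamma$ the Clifford multiplication, with $\gamma(v)^2=g(v,v)$. Let $\beta$ be the invariant Hermitian form on $S(M)$, normalized by $\gamma(v)^*\beta=-\beta\gamma(v)$ and $\ii\beta\gamma(e_0)>0$. We set
\[
D=g^{ab}\gamma(e_a)\nabla^S_{e_b}+m,\qquad (u|v)_M=\int_M\bar u\cdot\beta v\,d\Vol_g,
\]
where $(e_a)$ is a local frame and $m\in C^\infty(M;\rr)$. The space $L^2(\Sigma_t)$ of Cauchy data is the Hilbert space with scalar product
\[
\nu_t(f_1,f_2)=\ii\int_{\Sigma_t}\bar f_1\cdot\beta\gamma(e_0)f_2\,d\Vol_{h_t}.
\]

A smooth compactly supported datum on $\Sigma_s$ determines a unique smooth solution of $D\psi=0$, whose support meets each slab $[t_1,t_2]\times\Sigma$ in a compact set. The Cauchy evolution $U(t,s):L^2(\Sigma_s)\to L^2(\Sigma_t)$ is unitary. The solution $Ef=U(\cdot,0)f$ is thus defined for all $f\in L^2(\Sigma_0)$, and $E:L^2(\Sigma_0)\to L^2_{\rm loc}(M;S(M))$ is continuous.

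Let $G=G_{\rm ret}-G_{\rm adv}$ be the causal propagator, and $Ku=(Gu)|_{\Sigma_0}$. Green's formula reads
\begin{equation}\label{green}
\nu_0(Ku,f)=\ii(u|Ef)_M,\qquad u\in\coinf(M;S(M)),\ f\in L^2(\Sigma_0).
\end{equation}

\subsection{Quasi-free states}
Two orthogonal projections $P^\pm$ on $L^2(\Sigma_0)$ with $P^++P^-=\one$ define a \emph{pure} gauge invariant quasi-free state on the CAR algebra of $D$. Its Cauchy surface covariances are $\ii\gamma(e_0)P^\pm$, and its spacetime covariances $\Lambda^\pm$ are given by
\begin{equation}\label{cov}
(u|\Lambda^\pm v)_M=\nu_0(P^\pm Ku,P^\pm Kv).
\end{equation}
By \eqref{green}, $\Lambda^++\Lambda^-=\ii G$. This is how the limits \eqref{limits} define states, here as in \cite[Sect.~5]{GS}.

\subsection{Hadamard states}\label{sec-had}
Let $\cN\subset T^*M\setminus o$ be the set of null covectors, and $\cN^\pm$ the part where $\pm\xi(e_0)>0$. The state is \emph{Hadamard} if $\WF(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm$, where the prime changes the sign of the second covector \cite{Ho}.

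The operator $D(\slashed D-m)$ is normally hyperbolic, and so is the product in the other order. This has two classical consequences, see \cite{DH}, and \cite{De,Sa} for vector bundles:
\begin{itemize}
\item[(a)] if $D\psi=0$, then $\WF(\psi)$ is contained in $\cN$ and is invariant under the null geodesic flow;
\item[(b)] $\WF(G)'\subset\cN\times\cN$.
\end{itemize}

\begin{proposition}\label{criterion}
Let $t_0\in\rr$. Suppose that, for both signs and all $f\in\Ran P^\pm$, the set $\WF(Ef)$ contains no point of $\cN^\mp$ over $\Sigma_{t_0}$. Then the state defined by $P^\pm$ is Hadamard.
\end{proposition}

\begin{proof}
Every inextendible null geodesic meets $\Sigma_{t_0}$. By (a), $\WF(EP^\pm f)\subset\cN^\pm$ for all $f\in L^2(\Sigma_0)$.

For a test section $u$ supported in a chart we write $u_\xi=\e^{\ii x\cdot\xi}u$. Let $(x_0,\xi_0)\notin\cN^\pm\cup o$. Choose a compact neighborhood $V$ of $x_0$ and a closed conic neighborhood $\Gamma$ of $\xi_0$ such that $V\times\Gamma$ does not meet $\cN^\pm$, and let $u$ be supported in $V$. For each $f$, the function
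\[
\xi\mapsto\nu_0(P^\pm Ku_\xi,f)=\ii(u_\xi|EP^\pm f)_M
\]
is a localized Fourier transform of $EP^\pm f$, so it decreases rapidly in $\Gamma$. By the uniform boundedness principle, $\|P^\pm Ku_\xi\|$ decreases rapidly in $\Gamma$.

If $v$ is a test section supported in any chart, then $\|Kv_{\xi'}\|$ is bounded in $\xi'$, by \eqref{green}. Now \eqref{cov} gives
\[
|(u_\xi|\Lambda^\pm v_{\xi'})_M|\le C_N\langle\xi\rangle^{-N},\qquad \xi\in\Gamma,\ \xi'\in\rr^{1+d},\ N\in\nn.
\]
For any $\xi_0'$ we have $|\xi'|\le C|\xi|$ in a conic neighborhood of $(\xi_0,\xi_0')$. So no point of $\WF(\Lambda^\pm)'$ has first component $(x_0,\xi_0)$. As $\Lambda^\pm$ is Hermitian, the same holds for the second component, and
\[
\WF(\Lambda^\pm)'\subset(\cN^\pm\cup o)\times(\cN^\pm\cup o).
\]
In particular $\WF(\Lambda^+)'$ and $\WF(\Lambda^-)'$ are disjoint. Since $\Lambda^++\Lambda^-=\ii G$, both lie in $\WF(G)'$, and (b) excludes the zero covectors.
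\end{proof}

\section{Dirac operators on asymptotically static spacetimes}\label{sec-geom}

\subsection{Asymptotically static spacetimes}
Let $(\Sigma,k)$ be an oriented Riemannian manifold of bounded geometry, of odd dimension $d$. We write $\cinfb$ for the Fr\'echet space of tensor fields of a given type whose $k$-covariant derivatives of all orders are bounded. We write $f\in\cS^{-\mu}(\rr^\pm;\cinfb)$ if $\p_t^jf=O(\langle t\rangle^{-\mu-j})$ on $\rr^\pm$ in each seminorm, for all $j\in\nn$.

We equip $M=\rr\times\Sigma$ with a smooth metric \eqref{metric}, where $c>0$ and each $h_t$ is Riemannian. As in \cite{GS}, the $\Sigma_t$ are Cauchy surfaces and $(M,g)$ carries a spin structure. For some $\mu>0$ we assume:
\begin{itemize}
\item[(H1)] $h_\oi$, $h_\oi^{-1}$, $c_\oi$, $c_\oi^{-1}$ belong to $\cinfb$;
\item[(H2)] $h-h_\oi$, $c-c_\oi$ and $b$ belong to $\cS^{-\mu}(\rr^\pm;\cinfb)$;
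\item[(H3)] $m_\oi\in\cinfb$ and $m-m_\oi\in\cS^{-\mu}(\rr^\pm;\cinfb)$.
\end{itemize}
Here `out' goes with $\rr^+$ and `in' with $\rr^-$. The Cauchy property of $\Sigma_t$ and the boundedness of $m_\oi$ are not displayed in the list of hypotheses of \cite{GS}, but they belong to its framework, see Subsects.~3.1 and 3.3 there.

\subsection{Spin structures}\label{sec-spin}
We identify the spinors at different times by a square root, as in \cite{BG}. To each oriented $k$-orthonormal frame $(\epsilon_j)_{1\le j\le d}$ at $\rx$ we attach the $g$-orthonormal frame
\begin{equation}\label{frame}
e_0=c^{-1}(\p_t-b),\qquad e_j=(k^{-1}h_t)^{-1/2}\epsilon_j
\end{equation}
at $(t,\rx)$. This embeds $\rr\times P{\rm SO}(\Sigma,k)$ into the frame bundle of $(M,g)$, equivariantly under ${\rm SO}(d)$. Its preimage in the spin structure of $M$ is a double cover. By lifting the lines $\rr\times\{\rm pt\}$, we write this cover as $\rr\times\tilde P$, where $\tilde P$ is a spin structure on $(\Sigma,k)$. Hence
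\[
S(M)=\rr\times S
\]
for a vector bundle $S\to\Sigma$ associated with $\tilde P$.

In the spin frames lying over \eqref{frame}, $\gamma_a=\gamma(e_a)$ and $\beta$ are constant matrices. In particular $\ii\beta\gamma_0$ is a Hermitian metric on $S$ which does not depend on $t$. Formula \eqref{frame}, applied to $g_\oi$, turns $\tilde P$ into a spin structure for $g_\oi$ with the same spinor bundle $\rr\times S$. This gives a meaning to the products in \eqref{limits}.

\begin{remark}
If the identification of $S(M)|_{\Sigma_t}$ with the asymptotic spinor bundle is modified by bundle maps tending uniformly to $\one$, the operators in \eqref{limits} change by $o(1)$ in norm. So the limits are unaffected.

This covers the convention of \cite[Sect.~3]{GS}. There one first passes to coordinates in which $b=0$; Thm.~\ref{main} applies both before and after this change. The frames are then transported by $\p_te_j=-\frac12h^{-1}(\p_th)e_j$. They differ from \eqref{frame} by rotations whose time derivative is $O(|t|^{-1-\mu})$ uniformly on $\Sigma$. These rotations and their spin lifts therefore converge uniformly.
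\end{remark}

\subsubsection{Sobolev spaces}\label{sec-sob}
We use normal coordinate balls of $(\Sigma,k)$ of a fixed small radius, with frames $(\epsilon_j)$ obtained by radial parallel transport. In these trivializations $S$ is a bundle of bounded geometry. For $p\in\nn$ let $\cH^p=H^p(\Sigma;S)$, with norm $\|\cdot\|_p$, where $\cH^0=L^2(\Sigma,d\Vol_k;S)$. The norm of $B(\cH^q,\cH^p)$ is written $\|\cdot\|_{q\to p}$.

We recall the following from \cite[Appendix~1]{Sh}. The space $\coinf(\Sigma;S)$ is dense in $\cH^p$. Let $A$ be a first order differential operator whose coefficients are bounded with all derivatives, uniformly over the charts. Then $\|A\|_{p+1\to p}$ is controlled by finitely many of these bounds. If $A$ is also uniformly elliptic, then
\begin{equation}\label{ellreg}
u\in\cH^0,\ Au\in\cH^p\ \Longrightarrow\ u\in\cH^{p+1}.
\end{equation}
If moreover $A$ is symmetric on $\coinf(\Sigma;S)$, it follows that its closure is selfadjoint with domain $\cH^1$.

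\subsection{Dirac operators}
In the frames \eqref{frame} we have
\[
D=-\gamma_0e_0+\sum_{j=1}^d\gamma_je_j+\Omega+m.
\]
By Koszul's formula, $\Omega$ is a linear combination, with constant matrix coefficients, of the components of the brackets $[e_a,e_b]$ in the frame. Since $\gamma_0^2=-1$, the equation $D\psi=0$ is equivalent to $\p_t\psi=\ii H(t)\psi$, with
\begin{equation}\label{Hform}
H(t)=-\ii b\cdot\p_\rx+\ii c\gamma_0\Big(\sum_{j=1}^d\gamma_je_j+\Omega+m\Big).
\end{equation}
The same formula for $g_\oi$ and $m_\oi$ defines the operators $H_\oi$ on $L^2(\Sigma,d\Vol_{h_\oi};S)$. We shall see that they are essentially selfadjoint on $\coinf(\Sigma;S)$. The last hypothesis concerns their closures:
\begin{itemize}
\item[(H4)] $0\notin\sigma(H_\oi)$.
\end{itemize}

\subsubsection{Reduction to a fixed Hilbert space}
From now on we consider $t\to+\infty$. Let $\kappa_t=\det(k^{-1}h_t)^{1/4}$ and $\kappa_\infty=\det(k^{-1}h_\out)^{1/4}$. Multiplication by $\kappa_t$ is unitary from $L^2(\Sigma_t)$ to $\cH^0$. We set
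\[
\begin{gathered}
\sU(t,s)=\kappa_tU(t,s)\kappa_s^{-1},\\
\sH(t)=\kappa_tH(t)\kappa_t^{-1}-\ii\kappa_t^{-1}\p_t\kappa_t,\qquad
\sH_\infty=\kappa_\infty H_\out\kappa_\infty^{-1}.
\end{gathered}
\]
Then $\sU(t,s)$ is unitary on $\cH^0$, and $\p_t\sU(t,s)f=\ii\sH(t)\sU(t,s)f$ for $f\in\coinf(\Sigma;S)$.

\begin{proposition}\label{reduction}
There exists $T\ge1$ such that for $t\ge T$ and all $j,p\in\nn$:
\begin{enumerate}
\item $\|\p_t^j(\sH(t)-\sH_\infty)\|_{p+1\to p}\le C_{j,p}\,t^{-\mu-j}$;
\item $\sH(t)$ and $\sH_\infty$ are selfadjoint on $\cH^0$ with domain $\cH^1$;
\item $\sH(t)$ and $\sH_\infty$ are isomorphisms from $\cH^{p+1}$ to $\cH^p$, and
\[
\|\p_t^j\sH(t)^{-1}\|_{p\to p+1}\le C_{j,p};
\]
\item on $\cN^\pm$, over $\Sigma_t$, one has $\pm\tau>0$ and $\eta\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (H1) and (H2) we can take $T$ so large that $c^{-1}$ and $h^{-1}$ are bounded, and $|b|_h\le c/2$, for $t\ge T$.

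By \eqref{frame} and \eqref{Hform}, the coefficients of $\sH(t)$ in our charts are fixed smooth functions of $(c,b,h,m)$, of $(k,\epsilon_j)$, and of their first derivatives. The arguments stay in a compact subset of the domain of these functions. Evaluating the same functions at $(c_\out,0,h_\out,m_\out)$ gives the coefficients of $\sH_\infty$. Thus (1) follows from (H1)--(H3) and the chain rule.

The principal symbol of $\sH(t)$ is the Hermitian matrix $b\cdot\eta-c\gamma_0\sum_j\eta(e_j)\gamma_j$, with eigenvalues $b\cdot\eta\pm c|\eta|_h$. So $\sH(t)$ is uniformly elliptic, and so is $\sH_\infty$. The operator $\sH(t)$ is symmetric because $\sU$ is unitary, and $\sH_\infty$ is symmetric by (1). This proves (2). The set $\cN^\pm$ is given by $\eta\neq0$ and $\tau=b\cdot\eta\pm c|\eta|_h$, which proves (4).

By (H4), $\sH_\infty:\cH^1\to\cH^0$ is invertible. By (1) the same is true of $\sH(t)$ for $t\geq T$, after increasing $T$. By \eqref{ellreg} these operators are then bijections, hence isomorphisms, from $\cH^{p+1}$ to $\cH^p$ for every $p$. The map $t\mapsto\sH(t)\in B(\cH^{p+1},\cH^p)$ is continuous on the compact interval $[T,+\infty]$, so the inverses are uniformly bounded. Differentiating $\p_t\sH^{-1}=-\sH^{-1}(\p_t\sH)\sH^{-1}$ repeatedly completes the proof of (3).
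\end{proof}

\section{The sign function}\label{sec-sign}

\subsection{The sign of a selfadjoint operator}
\begin{lemma}\label{sign}
Let $A,B$ be selfadjoint operators with the same domain and with bounded inverses. If $\|(A-B)A^{-1}\|\le\varepsilon$ and $\|(A-B)B^{-1}\|\le\varepsilon$, then
\[
\|\sgn A-\sgn B\|\le\varepsilon.
\]
\end{lemma}

\begin{proof}
The operator $Q=B-A$ is symmetric, and $\|Qu\|\le\varepsilon\min(\|Au\|,\|Bu\|)$. The Heinz inequality \cite{K} states that in this situation
\[
|(v|Qu)|\le\varepsilon\,\big\||A|^{1/2}v\big\|\,\big\||B|^{1/2}u\big\|
\]
for $u,v$ in the common domain. (It is the three lines theorem applied to the function $z\mapsto(|A|^{-\bar z}v\,|\,Q|B|^{z-1}u)$.)

Now $\sgn A$ is the strong limit of $\pi^{-1}\int_{-R}^R(A+\ii\lambda)^{-1}d\lambda$ as $R\to\infty$, and likewise for $B$. By the resolvent identity, for all $u,v$,
\[
|(v|(\sgn A-\sgn B)u)|\le\frac\varepsilon\pi\int_\rr\big\||A|^{1/2}(A-\ii\lambda)^{-1}v\big\|\,\big\||B|^{1/2}(B+\ii\lambda)^{-1}u\big\|\,d\lambda.
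\]
Since $\int_\rr|a|(a^2+\lambda^2)^{-1}d\lambda=\pi$ for $a\ne0$, the Cauchy--Schwarz inequality and the spectral theorem bound this by $\varepsilon\|u\|\|v\|$.
\end{proof}

\subsection{The truncated Hilbert transform}
Fix a real even function $\rho\in\coinf(]-1,1[)$ with $\rho(0)=1$. Let $J$ be the convolution in $t$ with the compactly supported distribution $\frac\ii\pi\,{\rm p.v.}\frac{\rho(t)}t$. It acts continuously on distributional sections of $\rr\times S$. On smooth sections,
\begin{equation}\label{Jdef}
J\psi(t)=\frac\ii\pi\int_0^1\rho(s)\,\frac{\psi(t-s)-\psi(t+s)}s\,ds.
\end{equation}
Thus $J$ is the Fourier multiplier with symbol
\begin{equation}\label{theta}
\theta(\tau)=\frac\ii\pi\int_0^1\rho(s)\,\frac{\e^{-\ii s\tau}-\e^{\ii s\tau}}s\,ds.
\end{equation}
The function $\theta$ is odd, and $\theta'=\hat\rho/\pi$ is a Schwartz function with integral $2\rho(0)=2$. Therefore
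\begin{equation}\label{thetasgn}
|\theta(\tau)-\sgn\tau|\le C_N\langle\tau\rangle^{-N},\qquad N\in\nn.
\end{equation}

\begin{lemma}\label{JWF}
If $\psi\in L^2_{\rm loc}(M;S(M))$, then $\WF((\one\pm J)\psi)\subset\{\pm\tau\ge0\}$.
\end{lemma}

\begin{proof}
Near $(t_0,\rx_0)$, $J\psi$ depends only on the values of $\psi$ near $[t_0-1,t_0+1]\times\{\rx_0\}$. So we may assume that $\psi$ has compact support in the product of $\rr$ with a chart of $\Sigma$. Then $(\one\pm J)\psi$ has compact support and Fourier transform $(1\pm\theta(\tau))\hat\psi(\tau,\eta)$, with $\hat\psi$ bounded. By \eqref{thetasgn} this decreases rapidly in each cone $\{\pm\tau\le-\varepsilon|\eta|\}$, $\varepsilon>0$.
\end{proof}

\section{The in/out vacuum states}\label{sec-proof}
We fix $T$ as in Prop.~\ref{reduction}. If $u$ is a smooth section with compact support in each slab, Duhamel's formula gives
\begin{equation}\label{duhamel}
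\sU(t_0,t')u(t')-\sU(t_0,t)u(t)=\int_t^{t'}\sU(t_0,s)(\p_s-\ii\sH(s))u(s)\,ds.
\end{equation}

\subsection{Existence of the limits}
\begin{lemma}\label{energy}
For all $p\in\nn$ and $t,s\ge T$ one has $\|\sU(t,s)\|_{p\to p}\le C_p$.
\end{lemma}

\begin{proof}
Let $f\in\coinf(\Sigma;S)$, $\psi(t)=\sU(t,s)f$ and $u(t)=\sH(t)^p\psi(t)$. By Prop.~\ref{reduction}, $\|u(t)\|_0$ is equivalent to $\|\psi(t)\|_p$, uniformly in $t\geq T$. Moreover
\[
\|(\p_t-\ii\sH)u\|_0=\|(\p_t\sH^p)\psi\|_0\le Ct^{-1-\mu}\|u\|_0.
\]
As $\sH(t)$ is symmetric, $\big|\p_t\|u\|_0^2\big|\le Ct^{-1-\mu}\|u\|_0^2$. We conclude by Gronwall's inequality and density.
\end{proof}

\begin{proposition}\label{exist}
Let $Z(t)=\sU(T,t)\sgn(\sH_\infty)\sU(t,T)$. There is a selfadjoint operator $Z$ on $\cH^0$ with $Z^2=\one$ and $\|Z(t)-Z\|_{0\to0}\le Ct^{-\mu}$ for $t\geq T$.
\end{proposition}

\begin{proof}
We have $Z(t)=\sgn A(t)$ for $A(t)=\sU(T,t)\sH_\infty\sU(t,T)$. By Lemma~\ref{energy}, $A(t)$ is selfadjoint with domain $\cH^1$, and $\|A(t)^{-1}\|_{0\to1}\le C$.

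Let $f\in\coinf(\Sigma;S)$, $\psi(s)=\sU(s,T)f$ and $T\le t\le t'$. Applying \eqref{duhamel} to $u=\sH\psi$ we find
\[
\begin{aligned}
(A(t')-A(t))f={}&\int_t^{t'}\sU(T,s)(\p_s\sH(s))\psi(s)\,ds\\
&+\Big[\sU(T,s)(\sH_\infty-\sH(s))\psi(s)\Big]_{s=t}^{s=t'}.
\end{aligned}
\]
By Prop.~\ref{reduction}~(1) and Lemma~\ref{energy}, $\|A(t')-A(t)\|_{1\to0}\le Ct^{-\mu}$. Lemma~\ref{sign} then gives $\|Z(t')-Z(t)\|_{0\to0}\le Ct^{-\mu}$. So $Z(t)$ converges in norm, and a norm limit of selfadjoint involutions is a selfadjoint involution.
\end{proof}

\subsection{The Hilbert transform of a solution}
We first show that $J$ maps solutions to solutions, up to an error which is smooth in space and integrable in time.

\begin{lemma}\label{commutator}
Let $f\in\coinf(\Sigma;S)$, $\psi(t)=\sU(t,T)f$ and $r=(\p_t-\ii\sH(t))J\psi$. Then
\[
\|r(t)\|_p\le C_p\,t^{-1-\mu}\|f\|_0,\qquad t\ge T+1,\ p\in\nn.
\]
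\end{lemma}

\begin{proof}
We claim that for $q\in\nn$ and $F\in\coinf(]t-1,t+1[\,;B(\cH^q,\cH^p))$,
\begin{equation}\label{ibp}
\Big\|\int F(s)\psi(s)\,ds\Big\|_p\le C_q\|f\|_0\,\max_{j\le q}\,\sup_s\|\p_s^jF(s)\|_{q\to p}.
\end{equation}
For $q=0$ this holds because $\|\psi(s)\|_0=\|f\|_0$. For $q\ge1$ we insert $\psi=-\ii\sH^{-1}\p_s\psi$ and integrate by parts:
\[
\int F\psi\,ds=\ii\int\p_s(F\sH^{-1})\,\psi\,ds.
\]
Here $\p_s(F\sH^{-1})$ takes values in $B(\cH^{q-1},\cH^p)$. By Prop.~\ref{reduction}~(3), its derivatives of order $\le q-1$ are controlled by those of $F$ of order $\le q$. So \eqref{ibp} follows by induction on $q$.

Since $J$ commutes with $\p_t$, we have $r=\ii(J\sH-\sH J)\psi$. That is, $r(t)=\int F_t(s)\psi(s)\,ds$ with
\[
F_t(s)=\frac{\rho(t-s)}\pi\,\frac{\sH(t)-\sH(s)}{t-s}=\frac{\rho(t-s)}\pi\int_0^1(\p_t\sH)(s+\lambda(t-s))\,d\lambda.
\]
By Prop.~\ref{reduction}~(1), $\|\p_s^jF_t(s)\|_{p+1\to p}\le C_{j,p}\,t^{-1-\mu}$ for all $j$. It remains to apply \eqref{ibp} with $q=p+1$.
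\end{proof}

We can now compare $J$ with $Z$.

\begin{proposition}\label{key}
Let $f\in\cH^0$, $\psi=\sU(\cdot,T)f$ and $w=J\psi-\sU(\cdot,T)Zf$. Then
\[
\|w\|_{L^\infty([T+1,\infty[\,;\,\cH^p)}\le C_p\|f\|_0,\qquad p\in\nn.
\]
\end{proposition}

\begin{proof}
The map $f\mapsto w$ is continuous from $\cH^0$ to distributions, so by density we may take $f\in\coinf(\Sigma;S)$. Fix $t\geq T+1$ and let $t'\ge t$. Applying \eqref{duhamel} to $u=J\psi$ we obtain
\begin{equation}\label{three}
\begin{aligned}
J\psi(t)-\sU(t,T)Z(t')f={}&-\int_t^{t'}\sU(t,s)r(s)\,ds\\
&+\sU(t,t')(\theta-\sgn)(\sH_\infty)\psi(t')\\
&+\sU(t,t')\big(J\psi(t')-\theta(\sH_\infty)\psi(t')\big).
\end{aligned}
\end{equation}

The first term on the right is bounded in $\cH^p$ by $C_p\|f\|_0$, by Lemmas~\ref{energy} and \ref{commutator}. So is the second. Indeed $\sH_\infty^p(\theta-\sgn)(\sH_\infty)$ is bounded by \eqref{thetasgn}, so $(\theta-\sgn)(\sH_\infty)$ maps $\cH^0$ boundedly into $\cH^p$.

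For the third term we use
\[
\p_s\big(\e^{-\ii s\sH_\infty}\psi(t'+s)\big)=\ii\e^{-\ii s\sH_\infty}(\sH(t'+s)-\sH_\infty)\psi(t'+s).
\]
Together with Prop.~\ref{reduction}~(1) and Lemma~\ref{energy}, this gives
\[
\|\psi(t'+s)-\e^{\ii s\sH_\infty}\psi(t')\|_0\le C|s|\,(t')^{-\mu}\|f\|_1,\qquad|s|\le1.
\]
Comparing \eqref{Jdef} with \eqref{theta}, we see that the third term is $O((t')^{-\mu})\|f\|_1$ in $\cH^0$.

Now let $t'\to\infty$. By Prop.~\ref{exist} the left hand side of \eqref{three} tends to $w(t)$ in $\cH^0$. So $w(t)$ is a limit in $\cH^0$ of vectors in the ball of $\cH^p$ of radius $C_p\|f\|_0$. This ball is weakly compact, hence closed in $\cH^0$, and therefore $\|w(t)\|_p\le C_p\|f\|_0$.
\end{proof}

\subsection{The in/out vacua for $D$}
\begin{proof}[Proof of Thm.~\ref{main}]
(1) The operator $W=\sU(T,0)\kappa_0$ is unitary from $L^2(\Sigma_0)$ to $\cH^0$. We have
\[
U(0,t)\one_{\rr^\pm}(H_\out)U(t,0)=W^{-1}\sU(T,t)\,\frac{\kappa_t}{\kappa_\infty}\,\one_{\rr^\pm}(\sH_\infty)\,\frac{\kappa_\infty}{\kappa_t}\,\sU(t,T)W.
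\]
Here $\kappa_t/\kappa_\infty=1+O(t^{-\mu})$ uniformly on $\Sigma$, and $\one_{\rr^\pm}(\sH_\infty)=\frac12(\one\pm\sgn\sH_\infty)$. By Prop.~\ref{exist} this expression converges in norm, at the rate $O(t^{-\mu})$, to
\[
P^\pm_\out=\tfrac12W^{-1}(\one\pm Z)W.
\]
These are orthogonal projections with sum $\one$, so they define a pure quasi-free state.

(2) Let $f\in\Ran P^\pm_\out$ and $\psi(t)=\kappa_t(Ef)(t)=\sU(t,T)Wf$. Since $ZWf=\pm Wf$, the section $w$ of Prop.~\ref{key} for the datum $Wf$ is $w=J\psi\mp\psi$. In other words,
\[
2\psi=(\one\pm J)\psi\mp w.
\]
By Lemma~\ref{JWF} the first term has wavefront set in $\{\pm\tau\ge0\}$. Over $\{t>T+1\}$, Prop.~\ref{key} shows that the localized Fourier transforms of $w$ decrease rapidly in $\eta$, uniformly in $\tau$. So $\WF(w)\subset\{\eta=0\}$ there. By Prop.~\ref{reduction}~(4), neither set meets $\cN^\mp$. Thus $\WF(Ef)=\WF(\psi)$ contains no point of $\cN^\mp$ over $\Sigma_{T+2}$, and $\omega_\out$ is Hadamard by Prop.~\ref{criterion}.

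No step depends on the direction in which $t$ tends to infinity. Replacing $[T,+\infty[$ by $]-\infty,-T]$, $H_\out$ by $H_{\rm in}$, and $t$ by $|t|$ in the bounds, and keeping the same operator $J$, we obtain (1) and (2) for $\omega_{\rm in}$.
\end{proof}

\begin{thebibliography}{SVW}

\bibitem[BG]{BG} J.-P. Bourguignon, P. Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992), 581--599.

\bibitem[CS]{CS} A. P. Contini, A. Strohmaier, \emph{Hadamard states for spacetimes with timelike boundaries}, arXiv:2609.13358 (2026).

\bibitem[De]{De} N. Dencker, \emph{On the propagation of polarization sets for systems of real principal type}, J. Funct. Anal. \textbf{46} (1982), 351--372.

\bibitem[DG]{DG} J. Derezi\'nski, C. G\'erard, \emph{Mathematics of Quantization and Quantum Fields}, Cambridge University Press, 2013.

\bibitem[DS]{DS} J. Derezi\'nski, D. Siemssen, \emph{An evolution equation approach to the Klein--Gordon operator on curved spacetime}, Pure Appl. Anal. \textbf{1} (2019), 215--261.

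\bibitem[Di]{Di} J. Dimock, \emph{Dirac quantum fields on a manifold}, Trans. Amer. Math. Soc. \textbf{269} (1982), 133--147.

\bibitem[DH]{DH} J. J. Duistermaat, L. H\"ormander, \emph{Fourier integral operators II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem[G]{G} C. G\'erard, \emph{Microlocal Analysis of Quantum Fields on Curved Spacetimes}, European Mathematical Society, 2019.

\bibitem[GS]{GS} C. G\'erard, T. Stoskopf, \emph{Hadamard property of the in and out states for Dirac fields on asymptotically static spacetimes}, arXiv:2108.11955 (2021).

\bibitem[GS2]{GS2} C. G\'erard, T. Stoskopf, \emph{Hadamard states for quantized Dirac fields on Lorentzian manifolds of bounded geometry}, arXiv:2108.11630 (2021).

\bibitem[GW]{GW} C. G\'erard, M. Wrochna, \emph{Hadamard property of the in and out states for Klein--Gordon fields on asymptotically static spacetimes}, Ann. Henri Poincar\'e \textbf{18} (2017), 2715--2756.

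\bibitem[Ho]{Ho} S. Hollands, \emph{The Hadamard condition for Dirac fields and adiabatic states on Robertson--Walker spacetimes}, Comm. Math. Phys. \textbf{216} (2001), 635--661.

\bibitem[K]{K} T. Kato, \emph{Notes on some inequalities for linear operators}, Math. Ann. \textbf{125} (1952), 208--212.

\bibitem[L]{L} M. Lesch, \emph{The uniqueness of the spectral flow on spaces of unbounded self-adjoint Fredholm operators}, Contemp. Math. \textbf{366} (2005), 193--224.

\bibitem[Mo]{Mo} M. Molodyk, \emph{Classical and quantum scattering of massive Klein--Gordon fields in asymptotically flat spacetimes}, arXiv:2610.17819 (2026).

\bibitem[Mu]{Mu} R. M\"uhlhoff, \emph{Cauchy problem and Green's functions for first order differential operators and algebraic quantization}, J. Math. Phys. \textbf{52} (2011), 022303.

\bibitem[R]{R} M. J. Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Comm. Math. Phys. \textbf{179} (1996), 529--553.

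\bibitem[SV]{SV} H. Sahlmann, R. Verch, \emph{Passivity and microlocal spectrum condition}, Comm. Math. Phys. \textbf{214} (2000), 705--731.

\bibitem[Sa]{Sa} K. Sanders, \emph{The locally covariant Dirac field}, Rev. Math. Phys. \textbf{22} (2010), 381--430.

\bibitem[Sh]{Sh} M. A. Shubin, \emph{Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque \textbf{207} (1992), 37--108.

\bibitem[SVW]{SVW} A. Strohmaier, R. Verch, M. Wollenberg, \emph{Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh--Schlieder theorems}, J. Math. Phys. \textbf{43} (2002), 5514--5530.

\end{thebibliography}

\end{document}
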